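\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rec}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}

\title[Short proofs for processes with a Bernstein or a Siegmund dual]{Short proofs of ergodicity and open set recurrence for processes with a Bernstein or a Siegmund dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cordero and V\'echambre bounded the distance to stationarity of a Markov process on $[0,1]$ by absorption probabilities of a Bernstein or a Siegmund dual. They also obtained convergence rates and open set recurrence for $\Lambda$-Wright--Fisher processes. We give short proofs of these theorems. The two general bounds are read directly off the duality relations, recurrence follows from the positive maximum principle, and the rates in the coexistence regime come from one explicit Lyapunov function. We add no hypothesis, remove several, and improve two of the rates.
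\end{abstract}

\noindent\textbf{Keywords:} Bernstein duality; Siegmund duality; distance to stationarity; open set recurrence; $\Lambda$-Wright--Fisher process; Lyapunov function

\section{Introduction}

Duality often turns the convergence of one Markov process into the absorption of another. For monotone processes on the line this goes back to Siegmund \cite{Sie}, and Diaconis and Fill \cite{DF} made it quantitative for Markov chains. In population genetics, polynomial selection led to Bernstein duality \cite{CHS,CHV24}, which now also covers several types \cite{Hum}.

Cordero and V\'echambre \cite{CV} used both dualities to bound the distance to stationarity of $[0,1]$-valued processes. Their main example is the $\Lambda$-Wright--Fisher process
\begin{align}\label{sde}
\dd X_t={}&b_0(X_t)\,\dd t+\sqrt{\Lambda(\{0\})X_t(1-X_t)}\,\dd W_t+\int r(\one_{\{u\le X_{t-}\}}-X_{t-})\,\tilde N(\dd t,\dd r,\dd u)\\
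&+\int rX_{t-}(1-X_{t-})\,S(\dd t,\dd r)+\int(r_+-|r|X_{t-})\,M(\dd t,\dd r).\nonumber
\end{align}
Here $b_0(x)=\sigma(x)x(1-x)+\theta_a(1-x)-\theta_Ax$, with $\sigma\in C^1([0,1])$ and $\theta_a,\theta_A\ge0$. The measures $\Lambda$ on $[0,1]$ and $\mu,\nu$ on $(-1,1)\setminus\{0\}$ are finite, and we put
\[
\hat\Lambda(\dd r)=r^{-2}\one_{\{r>0\}}\Lambda(\dd r),\qquad \hat\mu(\dd r)=|r|^{-1}\mu(\dd r),\qquad \hat\nu(\dd r)=|r|^{-1}\nu(\dd r).
\]
The Brownian motion $W$ and the Poisson measures $N,S,M$ are independent. The latter have intensities $\dd t\,\hat\Lambda(\dd r)\,\dd u$ (with $u\in[0,1]$), $\dd t\,\hat\mu(\dd r)$ and $\dd t\,\hat\nu(\dd r)$, and $\tilde N$ is the compensated version of $N$.

We reprove all the ergodicity and recurrence theorems of \cite{CV}, with three simplifications.

First, the two general bounds take about ten lines each. In the Bernstein case we estimate the oscillation of the semigroup, so neither limiting moments nor the absorbed value of the dual are needed. In the Siegmund case we compare distribution functions, which removes the monotone coupling from both the proof and the statement.

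Second, open set recurrence is proved in \cite{CV} by steering the path while controlling each term of \eqref{sde}. We apply the maximum principle to the set of points from which a given open set cannot be reached. This also lets us work without any stochastic estimate.

Third, the rates without mutation rest in \cite{CV} on the decay estimates of \cite[Thm.~3.3]{CHV25}, a pathwise comparison with L\'evy processes, and moment bounds for their suprema. One Lyapunov function for the dual replaces all three.

The tools are classical. Bounding the oscillation of a semigroup is the Markov--Dobrushin argument. The formula for the stationary law in terms of absorption probabilities comes from Siegmund duality \cite{Sie}. For Lyapunov functions and the Kolmogorov distance in monotone models, see \cite{LMT,Sar,KS}. We twice compose a test function with a strongly curved one, which is Hopf's device \cite{Hopf}. Maximum principles for invariant sets and their propagation along jumps appear in \cite{AJ,Cio}. The logarithmic scale at the boundary comes from \cite{CHV25}. The two affine maps of Section~\ref{s5} come from \cite{CV}, and we treat them by Hutchinson's contraction argument \cite{Hut}.

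No result of \cite{CV} is used. About \eqref{sde} we quote only well-posedness, the comparison theorem, and the construction of the two duals. Three side results of \cite{CV} are not revisited: the link between the two duals (Theorem~2.5 there), a counterexample (Remark~2.14), and a sufficient condition for a moment bound (Proposition~2.16).

Section~\ref{s2} states the results. Sections~\ref{s3} and~\ref{s4} treat Bernstein and Siegmund duals, respectively. Section~\ref{s5}, which depends on neither, treats recurrence.

\section{Preliminaries and main results}\label{s2}

\subsection{Notation and standard facts}
For a Markov process $X$ on $[0,1]$, let $P_t$ be its semigroup and $\rho_{x,t}$ the law of $X_t$ under $\P_x$. We write $\|\cdot\|$ for the supremum norm and $c$ for positive constants that may change from line to line. Besides the Wasserstein distances $W_p$, $p\ge1$, we use
\[
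d_{Rad}(\rho,\rho')=\sup_{f\in C([0,1]),\,\|f\|\le1}|\rho(f)-\rho'(f)|,\qquad d_K(\rho,\rho')=\sup_y|\rho([y,1])-\rho'([y,1])|.
\]
Recall that $W_1(\rho,\rho')$ is the supremum of $|\rho(f)-\rho'(f)|$ over $1$-Lipschitz $f$, and that it equals $\int_0^1|\rho([y,1])-\rho'([y,1])|\,\dd y$. Hence $2W_1\le d_{Rad}$ and $W_p^p\le W_1\le d_K$.

Equation \eqref{sde} has a pathwise unique strong solution, and two solutions driven by the same noise stay ordered (\cite[Thm.~2.3]{DL}; see also \cite[App.~A]{CHV25} and \cite[Sec.~2]{CHV24}). By It\^o's formula, $P_tf-f=\int_0^tP_s\A f\,\dd s$ for $f\in C^2([0,1])$, where $\A f$ is the continuous function
\begin{align*}
\A f(x)={}&b_0(x)f'(x)+\tfrac12\Lambda(\{0\})x(1-x)f''(x)\\
&+\int\big[xf(x+r(1-x))+(1-x)f((1-r)x)-f(x)\big]\hat\Lambda(\dd r)\\
&+\int\big[f(x+rx(1-x))-f(x)\big]\hat\mu(\dd r)+\int\big[f(x+r_+-|r|x)-f(x)\big]\hat\nu(\dd r).
\end{align*}
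Applying $\A$ to the identity gives the mean drift
\[
b(x)=b_0(x)+\big(\mu(0,1)-\mu(-1,0)\big)x(1-x)+\nu(0,1)(1-x)-\nu(-1,0)x.
\]
For ordered solutions $X\le X'$ we have $\frac{\dd}{\dd t}\E[X'_t-X_t]\le(\max b')\,\E[X'_t-X_t]$. Therefore
\begin{equation}\label{lip}
W_1(\rho_{x,t},\rho_{x',t})\le e^{t\max b'}|x-x'|.
\end{equation}
In particular $P_t$ preserves continuous functions.

\subsection{Bernstein and Siegmund dualities}
For $v\in\mathbb R^{n+1}$ let $H(x,v)=\sum_{i=0}^nv_i\binom ni x^i(1-x)^{n-i}$. A conservative Markov process $V$ on $\bigcup_{n\ge0}\mathbb R^{n+1}$ is a \emph{Bernstein dual} of $X$ if
\[
\E_x[H(X_t,v)]=\E_v[H(x,V_t)]\qquad\text{for all }x,v,t.
\]
Set $L_t=\dim V_t-1$. As in \cite{CV}, $\P_n$ denotes the law of $L$ started from $n$.

A Markov process $Y$ on $[0,1]$ is a \emph{Siegmund dual} of $X$ if
\[
\P_x(X_t\ge y)=\P_y(Y_t\le x)\qquad\text{for all }x,y,t.
\]
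Suppose that, from every starting point, $Y_t$ converges almost surely to some $Y_\infty\in\{0,1\}$, and put $h(y)=\P_y(Y_\infty=0)$. Then $Y$ is \emph{regularly absorbed} if $h(0+)=1$ and $h(1-)=0$. It is \emph{uniformly absorbed} if $\sup_y\P_y(Y_t\in[\epsilon,1-\epsilon])\to0$ as $t\to\infty$, for each $\epsilon\in(0,1/2)$.

\subsection{Distance to stationarity for processes with a dual}
The next two statements contain Theorems~2.8 and~2.9 of \cite{CV}.

\begin{theo}[Bernstein dual]\label{tB}
Let $X$ have a Bernstein dual $V$ with $\|V_t\|\le\|V_0\|$ almost surely, and let $L$ be almost surely absorbed at $0$ in finite time. Then $X$ has a stationary distribution $\pi$ such that, for all $x\in[0,1]$, $t\ge0$ and $n\ge1$,
\begin{align}
2W_1(\rho_{x,t},\pi)\le d_{Rad}(\rho_{x,t},\pi)&\le2\sup_{m\ge1}\P_m(L_t\ne0),\label{B1}\\
W_1(\rho_{x,t},\pi)&\le n^{-1/2}+\P_n(L_t\ne0).\label{B2}
\end{align}
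In particular $\sup_xW_1(\rho_{x,t},\pi)\to0$ as $t\to\infty$.
\end{theo}

\begin{theo}[Siegmund dual]\label{tS}
Let $X$ have a regularly and uniformly absorbed Siegmund dual $Y$. Then $\pi([y,1])=h(y)$ defines a stationary distribution of $X$ with $\pi(\{0,1\})=0$. For $\epsilon\in(0,1/2)$, $x\in[\epsilon,1-\epsilon]$, $p\ge1$ and $t\ge0$,
\begin{equation}\label{S1}
\begin{split}
W_p(\rho_{x,t},\pi)^p\le d_K(\rho_{x,t},\pi)\le{}&\sup_y\P_y(Y_t\in[\epsilon,1-\epsilon])\\
&+\P_\epsilon(Y_\infty=1)+\P_{1-\epsilon}(Y_\infty=0).
\end{split}
\end{equation}
In particular $\rho_{x,t}\to\pi$ in $d_K$ and in every $W_p$, locally uniformly in $x\in(0,1)$.
\end{theo}

The norm inequality in Theorem~\ref{tB} follows from the structural Condition~2.2 of \cite{CV}. Their Condition~2.4, on measurable monotone couplings, is not needed in Theorem~\ref{tS}.

\subsection{Open set recurrence}
Let $\Rec(X)$ be the set of $x\in[0,1]$ such that, from every starting point in $(0,1)$, each neighbourhood of $x$ is almost surely visited at arbitrarily large times. The process is \emph{open set recurrent} if $\Rec(X)=[0,1]$. The following proposition contains \cite[Props.~2.11 and~2.12]{CV} without their uniformity assumptions. The theorem is \cite[Thm.~2.13]{CV}.

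\begin{prop}\label{pR}
Let $X$ be a Markov process on $[0,1]$, and let $E$ be either $[0,1]$ or $(0,1)$. Suppose that $\rho_{x,t}\to\pi$ weakly for all $x\in E$ and that $\pi(E)=1$. Then $\supp\pi\subset\Rec(X)$.
\end{prop}

\begin{theo}\label{tR}
Let $X$ solve \eqref{sde}, and assume that
\begin{equation}\label{half}
\Lambda([0,1/2+\epsilon])>0\quad\text{for all }\epsilon>0.
\end{equation}
If $\Rec(X)$ meets $(0,1)$, then $X$ is open set recurrent.
\end{theo}

\subsection{Applications to $\Lambda$-Wright--Fisher processes}
\subsubsection{With mutation}
Suppose that
\begin{equation}\label{sel}
\sigma(x)x(1-x)=\sum_{\ell=2}^\kappa\beta_\ell\big(H(x,p^{(\ell)})-x\big),
\end{equation}
where $\beta_\ell\ge0$, $p^{(\ell)}\in[0,1]^{\ell+1}$, $p^{(\ell)}_0=0$ and $p^{(\ell)}_\ell=1$. By \cite[Def.~2.1, Thm.~2.2]{CHV24}, $X$ has a Bernstein dual whose transitions replace the coefficients by convex combinations of them. The process $L$ is a non-explosive Markov chain that counts lines. Each line splits into $\ell$ lines at rate $\beta_\ell$, splits into two at the additional rate $\mu(-1,1)$, and is removed at rate $\theta_a+\theta_A+\nu(-1,1)$. Such events may affect several lines at once. All other transitions are coalescences, which decrease $L$.

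\begin{theo}\label{tM}
Assume \eqref{sel} and
\[
C:=\theta_a+\theta_A+\nu(-1,1)-\mu(-1,1)-\sum_{\ell=2}^\kappa\beta_\ell(\ell-1)>0.
\]
Then $X$ has a stationary distribution $\pi$, and the following hold.
\begin{enumerate}
\item For $t\ge0$, $\sup_xW_1(\rho_{x,t},\pi)\le e^{-Ct}$.
\item If $K:=e^C\sup_n\E_n[L_1]<\infty$, then $\sup_xd_{Rad}(\rho_{x,t},\pi)\le2Ke^{-Ct}$ for $t\ge1$.
\item If \eqref{half} holds, $\theta_a+\nu(0,1)>0$ and $\theta_A+\nu(-1,0)>0$, then $X$ is open set recurrent.
\end{enumerate}
\end{theo}

This is \cite[Thm.~2.15]{CV}, with $e^{-Ct}$ in place of $3e^{-Ct/3}$ in (1).

\subsubsection{Without mutation}
Now suppose that
\begin{equation}\label{dust}
0<\int_{[0,1]}r^{-1}\Lambda(\dd r)<\infty,\qquad\Lambda(\{1\})=0,\qquad\nu=0,\qquad\theta_a=\theta_A=0.
\end{equation}
The \emph{coexistence regime} is defined by the positivity of both
\begin{align*}
C_0&=\sigma(0)+\int\log(1+r)\,\hat\mu(\dd r)+\int\log(1-r)\,\hat\Lambda(\dd r),\\
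C_1&=-\sigma(1)+\int\log(1-r)\,\hat\mu(\dd r)+\int\log(1-r)\,\hat\Lambda(\dd r).
\end{align*}
(In \cite{CV} these constants are printed with $\mu$ for $\hat\mu$, following \cite{CHV25}, where $\mu$ denotes the intensity of $S$ itself. The form above is the one that corresponds to \eqref{sde}; see \cite[Sec.~2.2]{CHV24}.) For $\gamma>0$, the weak and the strong integrability conditions are
\begin{gather}
\int_{1/2<|r|<1}\Big(\log\frac1{1-|r|}\Big)^{1+\gamma}(\Lambda+\mu)(\dd r)<\infty,\tag{W}\label{W}\\
\int_{1/2<|r|<1}(1-|r|)^{-\gamma}(\Lambda+\mu)(\dd r)<\infty.\tag{S}\label{S}
\end{gather}

\begin{theo}\label{tC}
Assume \eqref{dust}, $C_0>0$, $C_1>0$, and either \eqref{W} or \eqref{S}. Then $X$ has a stationary distribution $\pi$ carried by $(0,1)$. For $\epsilon\in(0,1/2)$, $x\in[\epsilon,1-\epsilon]$, $p\ge1$ and $t>0$,
\[
W_p(\rho_{x,t},\pi)^p\le d_K(\rho_{x,t},\pi)\le
\begin{cases}c_\epsilon\,t^{-\gamma}&\text{under \eqref{W},}\\ c_\epsilon\,e^{-ct}&\text{under \eqref{S},}\end{cases}
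\]
where $c>0$ does not depend on $\epsilon$. If \eqref{half} also holds, then $X$ is open set recurrent.
\end{theo}

This contains \cite[Thms.~2.19 and~2.20]{CV}. Under \eqref{W}, the exponent obtained there for $W_p^p$ is any number below $\gamma(1+\gamma)/(1+2\gamma)$, which is less than $\gamma$.

\section{Proofs for processes with a Bernstein dual}\label{s3}

\subsection{The general bound}
\begin{proof}[Proof of Theorem \ref{tB}]
Let $f$ be continuous and $v=(f(i/n))_{i=0}^n$, so that $f_n=H(\cdot,v)$ is the $n$th Bernstein polynomial of $f$. Since $|H(x,V_t)|\le\|V_t\|\le\|f\|$, the function $P_tf_n=\E_v[H(\cdot,V_t)]$ is continuous. So is $P_tf$, because $f_n\to f$ uniformly. The maps $\rho\mapsto\rho P_t$ are thus continuous, affine and commuting on the compact convex set of probability measures on $[0,1]$. By the Markov--Kakutani theorem they have a common fixed point $\pi$.

On $\{L_t=0\}$ the polynomial $H(\cdot,V_t)$ is constant. Hence
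\[
|P_tf(x)-\pi(f)|\le\sup_z|P_tf(x)-P_tf(z)|\le2\|f-f_n\|+2\|f\|\,\P_n(L_t\ne0).
\]
Letting $n\to\infty$ gives \eqref{B1}. If $f$ is $1$-Lipschitz, we may assume $f(1/2)=0$. Then $\|f\|\le1/2$, and the binomial variance gives $\|f-f_n\|\le1/(2\sqrt n)$. This proves \eqref{B2}. For the last claim, let $t\to\infty$ and then $n\to\infty$.
\end{proof}

\subsection{$\Lambda$-Wright--Fisher processes with mutation}
\begin{proof}[Proof of Theorem \ref{tM}]
The mean drift of $L$ at $n$ is at most $-Cn$. So $e^{Ct}L_t$ is a nonnegative local supermartingale, and $\P_n(L_t\ne0)\le\E_n[L_t]\le ne^{-Ct}$. Thus Theorem~\ref{tB} applies and provides $\pi$. The Markov property at time $1$ gives $\E_n[L_t]\le Ke^{-Ct}$ for $t\ge1$, so (2) follows from \eqref{B1}.

The derivative of $H(\cdot,p^{(\ell)})$ is $\ell$ times an average of the differences $p^{(\ell)}_{i+1}-p^{(\ell)}_i\le1$. Hence $b'\le-C$, and integrating \eqref{lip} against $\pi(\dd x')$ gives (1).

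For (3), take $f(x)=x(1-x)$. Stationarity gives $\pi(\A f)=0$, whereas
\[
\A f(0)=\theta_a+\int_{(0,1)}(1-r)\,\nu(\dd r)>0,\qquad \A f(1)=\theta_A+\int_{(-1,0)}(1+r)\,\nu(\dd r)>0.
\]
So $\supp\pi$ meets $(0,1)$. Apply Proposition~\ref{pR} and Theorem~\ref{tR}.
\end{proof}

\section{Proofs for processes with a Siegmund dual}\label{s4}

\subsection{The general bound}
\begin{proof}[Proof of Theorem \ref{tS}]
The function $h(y)=\lim_t\P_{1/2}(X_t\ge y)$ is nonincreasing, and $h(y)=\E_y[h(Y_t)]$ by the Markov property. Duality therefore gives
\begin{equation}\label{key}
\P_x(X_t\ge y)-h(y)=\E_y\big[\one_{\{Y_t\le x\}}-h(Y_t)\big].
\end{equation}
Let $x\in[\epsilon,1-\epsilon]$. The quantity $|\one_{\{z\le x\}}-h(z)|$ is at most $1-h(\epsilon)$ for $z<\epsilon$, at most $h(1-\epsilon)$ for $z>1-\epsilon$, and at most $1$ otherwise. So the right-hand side of \eqref{S1} bounds the modulus of \eqref{key} for all $y$.

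Letting $t\to\infty$ and then $\epsilon\to0$, we see that \eqref{key} tends to $0$, uniformly in $y$ and locally uniformly in $x\in(0,1)$. In particular $h$ is left-continuous and $h(0)=1$. Thus $h(y)=\pi([y,1])$ for a probability measure $\pi$, and \eqref{S1} follows. Regular absorption gives $\pi(\{0,1\})=0$. Finally, $\pi$ is stationary because
\[
\int\P_x(X_t\ge y)\,\pi(\dd x)=\E_y\big[\pi([Y_t,1])\big]=\E_y[h(Y_t)]=h(y).\qedhere
\]
\end{proof}

\subsection{A Lyapunov function in the coexistence regime}
We work under the assumptions of Theorem~\ref{tC}. By \cite[Thm.~2.5]{CHV25}, $X$ has a Siegmund dual $Y$, the pathwise unique solution of the following equation. It has drift $-\sigma(y)y(1-y)$. At an atom $(r,u)$ of $N$ it jumps from $y$ to
\[
m_{r,u}(y)=\operatorname{median}\Big\{\frac{y-r}{1-r},\ \frac y{1-r},\ u\Big\}.
\]
At an atom $r$ of $S$ it jumps to the solution $z=s_r(y)\in[0,1]$ of $z+rz(1-z)=y$.

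Let $J(y,\dd z)$ be the resulting jump kernel. Since $|m_{r,u}(y)-y|\le2r$ and $|s_r(y)-y|\le|r|$, the integral $\int|z-y|J(y,\dd z)$ is bounded. Thus, for $\varphi\in C([0,1])\cap C^1((0,1))$, the generator
\[
\B\varphi(y)=-\sigma(y)y(1-y)\varphi'(y)+\int[\varphi(z)-\varphi(y)]\,J(y,\dd z)
\]
is bounded on compact subsets of $(0,1)$. If $\B\varphi\le-\psi$ on $(0,1)$, where $\psi\ge0$ vanishes at $0$ and $1$, then
\begin{equation}\label{dynkin}
\E_y[\varphi(Y_t)]+\int_0^t\E_y[\psi(Y_s)]\,\dd s\le\varphi(y).
\end{equation}
To see this, use Dynkin's formula up to the exit time $\zeta_n$ from $(1/n,1-1/n)$. The points $0$ and $1$ are absorbing and are fixed by all jumps, so $Y_{t\wedge\zeta_n}\to Y_t$.

Put $q=1+1/\gamma$ under \eqref{W} and $q=1$ under \eqref{S}.

\begin{lemma}\label{lyap}
There is a function $F\in C([0,1])\cap C^1((0,1))$, with $F(0)=0$, strictly increasing on $[0,2/3]$ and equal to $1$ on $[2/3,1]$, such that $\B F\le-cF^q\one_{(0,1/2]}$ on $(0,1)$.
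\end{lemma}

\begin{proof}
\emph{Near the boundary.} Let $f(y)=(1+\log(1/y))^{-\gamma}$ under \eqref{W}. Under \eqref{S}, let $f(y)=y^a$, with $a\in(0,\gamma]$ chosen below. Set $f(0)=0$ and $f=1$ on $[1,\infty)$. In both cases $yf'(y)$ is a constant multiple of $f(y)^q$ on $(0,1)$. As $y\to0$,
\[
D_y(w):=\frac{f(ye^w)-f(y)}{yf'(y)}\longrightarrow D(w):=\begin{cases}w&\text{under \eqref{W},}\\(e^{aw}-1)/a&\text{under \eqref{S},}\end{cases}
\]
locally uniformly in $w\in\mathbb R$. Under \eqref{S} we have $|D_y|\le|D|$. Under \eqref{W} we have $|D_y(w)|\le c(|w|+w_+^{1+\gamma})$. Indeed, with $\lambda=1+\log(1/y)$, the mean value theorem gives $|D_y(w)|\le2^{1+\gamma}|w|$ for $w\le\lambda/2$, and otherwise $D_y(w)\le\lambda^{1+\gamma}/\gamma\le(2w)^{1+\gamma}/\gamma$.

Now $m_{r,u}(y)\le y/(1-r)$. Also, $\log(s_r(y)/y)=-\log(1+r(1-s_r(y)))$ lies between $0$ and $-\log(1+r)$, and tends to the latter as $y\to0$. Dominated convergence gives
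\[
\limsup_{y\to0}\frac{\B f(y)}{yf'(y)}\le-\sigma(0)+\int D\Big(\log\frac1{1-r}\Big)\hat\Lambda(\dd r)+\int D\Big(\log\frac1{1+r}\Big)\hat\mu(\dd r).
\]
Under \eqref{W} the right-hand side equals $-C_0$. Under \eqref{S} it decreases to $-C_0$ as $a\downarrow0$, and we fix $a$ so that it is negative. Thus $\B f\le-cf^q$ on some interval $(0,\delta]$ with $\delta<1/2$.

\emph{In the interior.} Let $\Gamma(y)=\int(f(y)-f(z))_+^2J(y,\dd z)$, and choose $r_0>0$ with $\Lambda((r_0,1))>0$. For $y\in[\delta,2/3]$, $r>r_0$ and $u<\delta/2$,
\[
m_{r,u}(y)=\max\Big\{y-\frac{r(1-y)}{1-r},\ u\Big\}\le y-\min\{r_0/3,\ \delta/2\}.
\]
Such jumps occur at a fixed positive rate, so $\Gamma$ is bounded away from $0$ on $[\delta,2/3]$. Since $\B f$ is bounded there, we can choose $k\ge2$ with
\begin{equation}\label{gain}
\B f-\tfrac{k-1}2\,\Gamma\le-cf^q\qquad\text{on }(0,2/3].
\end{equation}

Set $F=\chi\circ f$, where $\chi(v)=1-(1-v/v_1)_+^k$ and $v_1=f(2/3)<1$. The function $\chi$ is concave, and $-\chi''\ge(k-1)\chi'(v)$ on $[0,v]$ whenever $v<v_1$. By Taylor's formula,
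\[
\chi(w)-\chi(v)\le\chi'(v)\big[(w-v)-\tfrac{k-1}2(v-w)_+^2\big]\qquad(w\ge0,\ 0\le v<v_1).
\]
Together with \eqref{gain}, this gives $\B F\le-c\chi'(f)f^q$ on $(0,2/3)$. On $(0,1/2]$ the factor $\chi'(f)$ is bounded away from $0$, and $F\le\chi'(0)f$. On $[2/3,1)$ the function $F$ is maximal, so $\B F\le0$ there.
\end{proof}

\subsection{Rates in the coexistence regime}
\begin{proof}[Proof of Theorem \ref{tC}]
The process $1-Y$ has the same form as $Y$, with $\mu$ reflected and $\sigma$ replaced by $-\sigma(1-\cdot)$. This exchanges $C_0$ and $C_1$. So Lemma~\ref{lyap} also provides a function $\tilde F$, equal to $1$ on $[0,1/3]$ and strictly decreasing to $0$ on $[1/3,1]$, with $\B\tilde F\le-c\tilde F^q\one_{[1/2,1)}$.

Let $G=F\tilde F$. The increments of $F$ and $\tilde F$ have opposite signs, so
\[
\B G\le\tilde F\,\B F+F\,\B\tilde F\le-cG^q.
\]
By \eqref{dynkin}, the Markov property and Jensen's inequality, $g(t)=\E_y[G(Y_t)]$ is nonincreasing and satisfies $g'\le-cg^q$ almost everywhere. Hence, for all $y$,
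\begin{equation}\label{decay}
\E_y[G(Y_t)]\le(ct/\gamma)^{-\gamma}\ \text{ under \eqref{W}},\qquad \E_y[G(Y_t)]\le e^{-ct}\ \text{ under \eqref{S}}.
\end{equation}

The bounded supermartingales $F(Y_t)$ and $\tilde F(Y_t)$ converge almost surely. So does $Y_t$, because $F-\tilde F$ is continuous and strictly increasing. Since $G>0$ on $(0,1)$, \eqref{decay} shows that $Y_\infty\in\{0,1\}$ and that absorption is uniform. The supermartingale property gives $1-h\le F$ and $h\le\tilde F$, so absorption is also regular. Theorem~\ref{tS} now provides $\pi$.

For $z\le x$ we have $1-h(z)\le F(z)\le G(z)/\tilde F(x)$. For $z>x$ we have $h(z)\le\tilde F(z)\le G(z)/F(x)$. In both cases $|\one_{\{z\le x\}}-h(z)|\le G(z)/G(x)$, so \eqref{key} yields
\[
d_K(\rho_{x,t},\pi)\le\frac1{G(x)}\sup_y\E_y[G(Y_t)].
\]
The rates follow from \eqref{decay}. As $\pi((0,1))=1$, Proposition~\ref{pR} and Theorem~\ref{tR} give the last claim.
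\end{proof}

\section{From ergodicity to open set recurrence}\label{s5}

\subsection{Ergodic processes}
We use a standard consequence of L\'evy's zero-one law (compare \cite[Thm.~9.1.3]{MT}).

\begin{lemma}\label{zo}
Let $E,U$ be Borel sets and $\delta>0$. Suppose that
\[
\P_x(X_s\in U\text{ for some rational }s\ge0)\ge\delta\qquad\text{for all }x\in E.
\]
Then, almost surely, if $X$ visits $E$ at arbitrarily large rational times, it also visits $U$ at arbitrarily large times.
\end{lemma}

\begin{proof}
Let $A_m$ be the event that $X_s\in U$ for some rational $s\ge m$, and let $(\mathcal F_t)$ be the natural filtration. As $t\to\infty$ along the rationals, $\P_z(A_m\mid\mathcal F_t)\to\one_{A_m}$ almost surely. This conditional probability is at least $\delta$ whenever $t\ge m$ and $X_t\in E$. So every $A_m$ occurs on the event in question.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pR}]
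Let $U$ be an open set that meets $\supp\pi$. The portmanteau theorem gives $\liminf_n\P_x(X_n\in U)\ge\pi(U)>0$ for $x\in E$. It also gives $\P_z(X_n\in E)\to1$ for $z\in(0,1)$, so almost surely $X_n\in E$ for infinitely many $n$. Apply Lemma~\ref{zo} with $\delta=\pi(U)$.
\end{proof}

\subsection{$\Lambda$-Wright--Fisher processes}
\begin{proof}[Proof of Theorem \ref{tR}]
Fix a nonempty open set $U\subset(0,1)$. By \eqref{lip}, each function $x\mapsto\P_x(X_t\in U)$ is lower semicontinuous. Hence
\[
Z=\{x\in[0,1]:\ \P_x(X_t\in U)=0\text{ for all rational }t\ge0\}
\]
is closed, and it is disjoint from $U$. For $x\in Z$ and rational $s\ge0$, the Markov property gives $\P_x(X_s\in Z)=1$. Letting $s\to0$ in $(P_sf(x)-f(x))/s$, we obtain
\begin{equation}\label{mp}
\A f(x)\le0\quad\text{whenever $f\in C^2([0,1])$ attains its maximum over $Z$ at $x\in Z$.}
\end{equation}
We claim that $Z^\circ:=Z\cap(0,1)$ is empty. Suppose that it is not.

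\emph{Case $\Lambda(\{0\})>0$.} Since $(0,1)$ is connected, $Z$ has a boundary point in $(0,1)$. Take $y\notin Z$ so close to it that a nearest point $x\in Z$ to $y$ lies in $(0,1)$. Let $\varphi(z)=-(z-y)^2$ and $k>0$. Then $e^{k\varphi}$ attains its maximum over $Z$ at $x$. Using $e^w-1\ge w$ in the jump terms,
\[
e^{-k\varphi(x)}\A e^{k\varphi}(x)\ge k\,\A\varphi(x)+2k^2\Lambda(\{0\})x(1-x)(x-y)^2.
\]
This is positive for large $k$, contradicting \eqref{mp}.

\emph{Case $\Lambda(\{0\})=0$.} By \eqref{half} there is $r\in(0,1/2]\cap\supp\Lambda$. For $x\in Z^\circ$, both $(1-r)x$ and $r+(1-r)x$ lie in $Z^\circ$. Otherwise, take a smooth $f\ge0$ that vanishes near $Z$ and is positive at the offending point. All terms of $\A f(x)$ are then nonnegative and the $\hat\Lambda$-term is positive, contradicting \eqref{mp}.

These two maps contract distances by the factor $1-r$, and their ranges $[0,1-r]$ and $[r,1]$ cover $[0,1]$. So $\Delta=\sup_{y\in[0,1]}\operatorname{dist}(y,Z^\circ)$ satisfies $\Delta\le(1-r)\Delta$. Thus $Z^\circ$ is dense, which contradicts $Z\cap U=\emptyset$. The claim is proved.

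Now let $x_0\in\Rec(X)\cap(0,1)$. Since $x_0\notin Z$, there are a rational $s$, a number $\delta>0$ and an open neighbourhood $E$ of $x_0$ such that $\P_x(X_s\in U)\ge\delta$ for $x\in E$. From any starting point in $(0,1)$, the process visits $E$ at arbitrarily large times, and by right-continuity these may be taken rational. By Lemma~\ref{zo} it visits $U$ at arbitrarily large times. Every nonempty open subset of $[0,1]$ contains such a set $U$, so $\Rec(X)=[0,1]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AJ} E. Abi Jaber. Stochastic invariance of closed sets for jump-diffusions with non-Lipschitz coefficients. arXiv:1612.07647.
\bibitem{Cio} A. Ciomaga. On the strong maximum principle for second order nonlinear parabolic integro-differential equations. arXiv:1006.2607.
\bibitem{CHS} F. Cordero, S. Hummel and E. Schertzer. General selection models: Bernstein duality and minimal ancestral structures. \emph{Ann. Appl. Probab.} 32 (2022).
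\bibitem{CHV24} F. Cordero, S. Hummel and G. V\'echambre. Bernstein duality revisited: frequency-dependent selection, coordinated mutation and opposing environments. arXiv:2407.01242.
\bibitem{CHV25} F. Cordero, S. Hummel and G. V\'echambre. $\Lambda$-Wright--Fisher processes with general selection and opposing environmental effects: fixation and coexistence. \emph{Ann. Appl. Probab.} 35 (2025). arXiv:2112.10560.
\bibitem{CV} F. Cordero and G. V\'echambre. Distance to stationarity and open set recurrence for ergodic processes on the unit interval with a Bernstein or a Siegmund dual. arXiv:2507.07587.
\bibitem{DL} D. A. Dawson and Z. Li. Stochastic equations, flows and measure-valued processes. \emph{Ann. Probab.} 40 (2012), 813--857.
\bibitem{DF} P. Diaconis and J. A. Fill. Strong stationary times via a new form of duality. \emph{Ann. Probab.} 18 (1990), 1483--1522.
\bibitem{Hopf} E. Hopf. Elementare Bemerkungen \"uber die L\"osungen partieller Differentialgleichungen zweiter Ordnung vom elliptischen Typus. \emph{Sitzungsber. Preuss. Akad. Wiss.} (1927), 147--152.
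\bibitem{Hum} S. Hummel. Multi-type $\Lambda$-Wright--Fisher processes with polynomial drift: Bernstein duality, long-term behaviour, and simulation of moments. arXiv:2610.14831.
\bibitem{Hut} J. E. Hutchinson. Fractals and self-similarity. \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.
\bibitem{KS} T. Kamihigashi and J. Stachurski. Quantitative convergence rates for stochastically monotone Markov chains. arXiv:2409.19874.
\bibitem{LMT} R. B. Lund, S. P. Meyn and R. L. Tweedie. Computable exponential convergence rates for stochastically ordered Markov processes. \emph{Ann. Appl. Probab.} 6 (1996), 218--237.
\bibitem{MT} S. P. Meyn and R. L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.
\bibitem{Sar} A. Sarantsev. A note on subexponential rate of convergence to equilibrium for processes on the half-line. arXiv:2003.10614.
\bibitem{Sie} D. Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} 4 (1976), 914--924.
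\end{thebibliography}

\end{document}
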